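\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,cite}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
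\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title[Infinitely many stationary clusters]{Infinitely many stationary clusters with prescribed volumes in closed Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of Yau's conjecture for clusters enclosing small volumes. Fix a dimension $N\ge3$, a number $m\ge2$ of chambers, immiscible surface tensions, and the proportions of the chamber volumes. Every closed Riemannian $N$-manifold contains infinitely many embedded stationary clusters with exactly the prescribed volumes, provided that these fill less than a certain fraction of the manifold. The fraction depends neither on the manifold nor on its metric. The clusters are connected and smooth up to their triple junctions, they become dense, and at least $cP^N$ of them have perimeter at most $P$, for large $P$. Each is a network of chains of small bubbles under tension. To balance an unbounded number of chains, whose lengths are quantized, we minimize over both the positions of the bubbles and the combinatorial type of the network, after adding a penalty that depends on the type alone.
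\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau} conjectured that every closed Riemannian three-manifold contains infinitely many closed minimal surfaces. This is now a theorem, by work of Marques--Neves \cite{MN}, Irie--Marques--Neves \cite{IMN} and Song \cite{Song}. Andrade, Corona, Nardulli, Piccione and Ponciano \cite{ACNPP} raise the same question for clusters, the equilibria of several immiscible fluids with prescribed volumes. Minimizing clusters exist by the theory of Almgren \cite{Alm}, and much is known about their shape in space forms (see \cite{Wang} and its references). Little is known about the other critical points on a general manifold, as the survey \cite{ANP} explains. In this paper we show that there are infinitely many of them, for every metric, in dimension at least three and in the small volume regime of \cite{ACNPP}.

\smallskip
Let us formulate the problem. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N$. An \emph{$m$-cluster} $\Omega=(\Omega^1,\dots,\Omega^m)$ consists of disjoint open sets of finite perimeter, its \emph{chambers}. We write $\Omega^0$ for the exterior and $\mathcal V_g(\Omega)\in\R^m$ for the vector of volumes. The surface tensions are numbers $\omega_{ij}=\omega_{ji}>0$ for $i\ne j$, with $\omega_{ii}=0$. They are \emph{immiscible} if
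\begin{equation}\label{eq:triangle}
\omega_{ij}<\omega_{ik}+\omega_{kj}\qquad\text{for all distinct }i,j,k\in\{0,\dots,m\}.
\end{equation}
Equal tensions describe soap bubbles. The weighted perimeter is
\[
\mathcal P^\omega_g(\Omega)=\sum_{0\le i<j\le m}\omega_{ij}\,\mathcal H^{N-1}_g(\partial^*\Omega^i\cap\partial^*\Omega^j).
\]

\begin{definition}
A cluster is \emph{smooth} if the closures of its interfaces are smooth compact embedded hypersurfaces, possibly with boundary, which meet only along their boundaries, three at a time and transversally. It is \emph{stationary} if there are pressures $p_0=0,p_1,\dots,p_m$ such that
\[
\omega_{ij}H_{ij}=p_i-p_j\ \text{ on each interface},\qquad
\omega_{ij}\nu_{ij}+\omega_{jk}\nu_{jk}+\omega_{ki}\nu_{ki}=0\ \text{ on each triple junction}.
\]
Here $\nu_{ij}$ is the unit normal pointing from $\Omega^i$ to $\Omega^j$, and $H_{ij}$ is its tangential divergence. A cluster is \emph{connected} if the closure of $\Omega^1\cup\dots\cup\Omega^m$ is connected.
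\end{definition}

Stationary clusters are the critical points of $\mathcal P^\omega_g$ under the volume constraint. As usual, a single chamber may have several components. Our main result is the following.

\begin{theoremletter}\label{thm:main}
Let $N\ge3$ and $m\ge2$, let $\omega$ satisfy \eqref{eq:triangle}, and let $\vv\in\R^m_{>0}$. There is $\alpha^*=\alpha^*(N,\omega,\vv)>0$ with the following property. For every closed connected Riemannian $N$-manifold $(M,g)$ and every $0<\alpha<\alpha^*\vol_g(M)$, there are infinitely many smooth connected stationary $m$-clusters $\Omega$ in $M$ with $\mathcal V_g(\Omega)=\alpha\vv$. Moreover:
\begin{itemize}
\item[(i)] there is $c>0$ such that, for all large $P$, at least $cP^N$ of them are pairwise non-homeomorphic and satisfy $\mathcal P^\omega_g(\Omega)\le P$;
\item[(ii)] along a sequence of them, the perimeter tends to infinity and the union of the triple junctions converges to $M$ in the Hausdorff distance.
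\end{itemize}
\end{theoremletter}

\begin{remark}
The volumes are fixed along the sequence. There is no assumption of genericity, curvature, symmetry or parallelizability, and no upper bound on the dimension. The exponent in (i) is that of the Weyl law for the volume spectrum \cite{LMN}. Item (ii) is a counterpart, valid for every metric, of the gener density theorem of \cite{IMN}.
\end{remark}

\begin{remark}
The construction needs bubbles of two sizes joined by catenoidal necks, which explains the hypotheses $m\ge2$ and $N\ge3$. It does not reach large volumes. The theorem applies to the $\Gamma$-limit of every Allen--Cahn system considered in \cite{ACNPP}, but we do not study here whether the clusters are limits of solutions of that system.
\end{remark}

Let us place Theorem \ref{thm:main} among earlier results. For the diffuse interface approximation of the problem, the photography method gives the following bound, which extends the case $m=2$ of \cite{ACNPR}.

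\begin{known}[{\cite[Theorem A]{ACNPP}}]
Let $M$ be closed and parallelizable, and fix $\vv\in\R^m_{>0}$. If first $\alpha$ and then the temperature are small, the Allen--Cahn system with volumes $\alpha\vv$ has at least $\operatorname{cat}(M)+1$ solutions.
\end{known}

For sharp interfaces, Di Matteo and Malchiodi \cite{DM} construct small double bubbles near critical points of the scalar curvature. In both works the solutions are modelled on one Euclidean minimizer, and the count is finite. For a single chamber, min-max theory gives hypersurfaces of prescribed mean curvature \cite{ZZ,Dey}, without control of the volume. The closest result with prescribed volume is due to Mazurowski and Zhou.

\begin{known}[{\cite{MZ}}]
If $3\le N\le5$ and $g$ is generic or has positive Ricci curvature, then $M$ contains infinitely many constant mean curvature hypersurfaces enclosing half of its volume.
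\end{known}

Their proof rests on the symmetry that exchanges a region with its complement. No such symmetry exists for general volumes and tensions, and we use gluing instead. The idea of joining spheres by small necks along a balanced graph is due to Kapouleas \cite{Kap}; see also \cite{BK}, and \cite{BuM} for chains in Riemannian manifolds. Variational choices of gluing data without symmetry appear in \cite{AWZ,CS}, and our insertion and deletion arguments are in the spirit of \cite{AWZ}.

Fixing the volume creates a further difficulty. The graph must fill $M$ at a finer and finer scale, while each edge carries only a bounded number of bubbles. The possible lengths of an edge are therefore quantized, with a relative error that does not tend to zero. We never invert the linearized balancing equations. Instead we add to the energy a penalty that depends only on discrete data, namely the graph and the number of bubbles on each edge, and we minimize over everything. The penalty does not alter the equilibrium equations. It is designed so that, at a minimum, every chain is taut and no two chains meet. Its main term is the volume of $M$, written approximately as an increasing function of the edge lengths. This is a smooth relative of Csik\'os's formula for a union of balls \cite{Cs}.

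\smallskip
The paper is organized as follows. In \S\ref{sec:tools} we study the model necks and prove the volume identity. In \S\ref{sec:outline} we describe the networks and state the two main propositions. We prove the one on the reduced energy in \S\ref{sec:reduced} and the one on the penalty in \S\ref{sec:penalty}. Theorem \ref{thm:main} is proved in \S\ref{sec:final}. A list of notations closes the paper.

\section{Main Tools and Preliminaries}\label{sec:tools}

Throughout, $n=N-1\ge2$. We call the indices $1,\dots,m$ \emph{colors}.

\subsection*{Model necks}
Write points of $\R^N$ as $(y,t)\in\R^n\times\R$, put $r=|y|$, and call $e_N$ the vertical direction. Fix colors $i,j$ and set $\omega_-=\omega_{0i}$, $\omega_+=\omega_{0j}$. By \eqref{eq:triangle} there are $\theta_\pm\in(0,\pi)$ with
\begin{equation}\label{eq:angles}
\omega_+\sin\theta_+=\omega_-\sin\theta_-,\qquad \omega_+\cos\theta_++\omega_-\cos\theta_-=\omega_{ij}.
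\end{equation}
If $i=j$ we take $\theta_\pm=\pi/2$. For each sign solve
\[
\dot r=\cos\vartheta,\quad \dot T=\sin\vartheta,\quad \dot\vartheta=-(n-1)\frac{\sin\vartheta}{r},\qquad (r,T,\vartheta)(0)=(1,0,\theta_\pm),
\]
so that $r^{n-1}\sin\vartheta=\sin\theta_\pm$. Rotating the curves $(r,\pm T)$ gives two pieces of catenoids, the \emph{sheets}. The \emph{model neck} $\cN$ consists of the sheets and, if $i\ne j$, the horizontal unit disc. It separates color $j$ above from color $i$ below, with the exterior between the sheets. By \eqref{eq:angles} it is stationary with zero pressures. For $i=j$ it is a catenoid. For $i\neq j$, equal tensions and $N=3$ it is the $Y$-catenoid of \cite{BeM}.

For $r>1$ the sheets are graphs $t=\pm T_\pm(r)$, with $T_\pm'(r)=O(r^{1-n})$ at infinity. Put $K=T_++T_-$ and $F=|\Sph^{n-1}|\,\omega_+\sin\theta_+$. If $n\ge3$ then $K(\infty)<\infty$. If $n=2$ then $K(r)=(\sin\theta_++\sin\theta_-)\log r+O(1)$. The \emph{stiffness} of the neck is
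\begin{equation}\label{eq:gamma}
\gamma=F\,K(\infty)^{1-n}\quad(n\ge3),\qquad \gamma=F/(\sin\theta_++\sin\theta_-)\quad(n=2).
\end{equation}
The first variation formula, applied to the position vector, shows that the weighted area of $\cN\cap\{r\le R\}$ is
\begin{equation}\label{eq:neckarea}
(\omega_++\omega_-)|B^n|R^n+\tfrac1nF\,K(R)+O(R^{2-n}).
\end{equation}

A \emph{normal variation} $\varphi$ is a function on each face such that, along the junction, the three values are the normal components of one vector. With cyclic orientations this reads $\sum_a\omega_a\varphi_a=0$. The second variation is (cf.\ \cite{HMRR})
\[
Q_\cN(\varphi)=\sum_a\omega_a\Big(\int_{\text{face }a}\big(|\nabla\varphi_a|^2-|A|^2\varphi_a^2\big)-\int_{\text{junction}}q_a\varphi_a^2\Big),
\]
with constants $q_a$. Its natural boundary condition says that $\partial_\eta\varphi_a-q_a\varphi_a$ does not depend on $a$, where $\eta$ is the outer conormal.

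We turn normal variations into displacements by a variant of the parametrization in \cite{DGK}. Identify collars of the junction in the three faces. On each collar, add to $\varphi_a\nu_a$ a tangential field along the meridians, linear in the three values of $\varphi$ at corresponding points, so that the three vectors agree on the junction. Farther out, add another tangential field, proportional to $\varphi_a$, so that the result is vertical for $r\ge3/2$. This defines a rotation equivariant linear map $D_0$. Fix a functional $\zeta$, given by integration against a smooth rotationally symmetric function supported in $\{r<3/2\}$ and away from the junction, with $\zeta(e_N\cdot\nu)=1$. Set
\begin{equation}\label{eq:displacement}
\varphi^\flat=\varphi-\zeta(\varphi)\,e_N\cdot\nu,\qquad D\varphi=\zeta(\varphi)\,e_N+D_0\varphi^\flat .
\end{equation}
For $r\ge3/2$ we have $D\varphi=h_\pm e_N$, where $h_\pm=\varphi/(e_N\cdot\nu)$. The point of \eqref{eq:displacement} is that vertical translations are represented exactly. The area of the displaced neck depends only on $\varphi^\flat$ in the \emph{core} $\{r\le2\}$, and only on $\nabla h_\pm$ outside it. Accordingly, let
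\[
\norm{\varphi}_\cN^2=\norm{\varphi^\flat}^2_{H^1(\{r\le2\})}+\sum_\pm\int_{r>2}|\nabla h_\pm|^2\,\de y .
\]
For $n\ge3$, let $\cX_\cN$ be the completion of the compactly supported variations. For $n=2$, let $\cX_\cN$ be the space of variations with $\norm\varphi_\cN<\infty$, modulo $e_N\cdot\nu$. Compactly supported variations are dense in this space too, by logarithmic cutoff. Finally fix a smooth $\chi_0\ge0$, not identically zero and supported in $(2,4)$, and put $\mathfrak m(\varphi)=\int\chi_0(r)\,h_+\,y\,\de y\in\R^n$.

\begin{lemma}\label{lem:neck}
The form $Q_\cN$ induces an isomorphism from $\{\varphi\in\cX_\cN:\mathfrak m(\varphi)=0\}$ onto its dual.
\end{lemma}

\begin{proof}
The form is coercive up to a compact term in the core, so it is Fredholm of index zero. We claim that its kernel in $\cX_\cN$ consists of the horizontal translations. The lemma follows from this. Indeed, $\mathfrak m$ is injective on those translations. If $Q_\cN(\varphi,\cdot)=\lambda\cdot\mathfrak m$, then testing with them gives $\lambda=0$, and $\mathfrak m(\varphi)=0$ gives $\varphi=0$.

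To prove the claim, expand in spherical harmonics. In degree zero, subtract from a Jacobi field a vertical translation and a dilation so that it vanishes on the junction. It then vanishes on the disc. By the boundary condition it has zero Cauchy data on the sheets, so it is zero. If $i=j$, the same conclusion follows from the differential equation alone. For $n=2$ the dilation has infinite norm, and the vertical translation is zero in $\cX_\cN$. For $n\ge3$, a combination of the two has $h_\pm\to a\pm bT_\pm(\infty)$ at infinity, and it belongs to $\cX_\cN$ only if $a=b=0$.

In degree one, horizontal translations have the profile $\sin\vartheta>0$ on the sheets. Hence $Q_\cN\ge0$ on variations vanishing at the junction, and the finite energy solutions on a sheet are the multiples of $\sin\vartheta$. If $i=j$, this profile is positive on all of $\cN$, so $Q_\cN\ge0$ with the asserted kernel. If $i\ne j$, it remains to evaluate $Q_\cN$ on the facewise solutions, which are determined by the displacement of the junction. A radial displacement gives the translation, which lies in the kernel. The unit vertical displacement gives $\varphi=\cos\theta_\pm\sin\vartheta/\sin\theta_\pm$ on the sheets. The rotation field $\psi$ has the same values on the junction and on the disc, satisfies the natural boundary condition, and equals $r\cos\vartheta+T\sin\vartheta$ on the sheets. At the junction $\dot\psi-\dot\varphi=n$. Integration by parts gives, up to a positive factor,
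\[
Q_\cN(\varphi)=\sum_\pm\omega_\pm\,\varphi\,(\dot\psi-\dot\varphi)\big|_{\text{junction}}=n(\omega_+\cos\theta_++\omega_-\cos\theta_-)=n\,\omega_{ij}>0 .
\]
So $Q_\cN\ge0$ in degree one, with the asserted kernel. In higher degrees the angular term is strictly larger for the same profile, so there is no kernel.
\end{proof}

\subsection*{Volume as a function of distances}
Let $\Phi(u)=\sum_{k=1}^qc_ku^k$. For a finite symmetric array $s=(s_{ij})$ with $s_{ii}=0$, define
\begin{equation}\label{eq:FPhi}
F_\Phi(s)=\sum_{k=1}^qc_k\Big(\frac{2\pi}k\Big)^{N/2}\sum_{j_1,\dots,j_k}\ \prod_{a<b}\exp\Big(-\frac{s_{j_aj_b}^2}{2k}\Big).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $x_j$ be finitely many points of $\R^N$, and put $u_j(y)=e^{-|y-x_j|^2/2}$ and $u=\sum_ju_j$. At $s_{ij}=|x_i-x_j|$,
\[
F_\Phi(s)=\int_{\R^N}\Phi(u),\qquad \frac{\partial F_\Phi}{\partial s_{ij}}(s)=s_{ij}\int_{\R^N}\frac{u_iu_j}{u^2}\big(\Phi(u)-u\Phi'(u)\big).
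\]
\end{lemma}

\begin{proof}
Completing the square shows that each term of \eqref{eq:FPhi} equals $c_k\int u_{j_1}\cdots u_{j_k}$. If $i$ and $j$ occur $m_i$ and $m_j$ times in it, differentiation multiplies the term by $-s_{ij}m_im_j/k$. Now use the identities $\sum m_im_j\,u_{j_1}\cdots u_{j_k}=k(k-1)u_iu_ju^{k-2}$ and $\Phi-u\Phi'=\sum(1-k)c_ku^k$.
\end{proof}

If $\Phi$ is concave and close to $1$ on the relevant range of $u$, then $F_\Phi$ increases with each distance, although it is almost constant on actual configurations.

\section{Outline for the Construction}\label{sec:outline}

The proof has three steps:
\begin{itemize}
\item[] (\emph{Step 1}) reduce the problem near a network of bubbles to finitely many variables, with estimates independent of the size of the network;
\item[] (\emph{Step 2}) construct the penalty;
\item[] (\emph{Step 3}) minimize, and show by local comparisons that no constraint is active.
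\end{itemize}
We use two small scales. Distances in the graph are measured in $L^{-2}g$, where $L\to0$. The bubbles are measured in the \emph{cell metric} $(\Lambda/L)^2g$, where $\Lambda$ is large but stays bounded as $L\to0$.

\subsection*{Skeletons and the penalty}
Let $x\subset M$ be a finite set of vertices and $G$ a graph on $x$. Let $\ell_e$ be the distance between the ends of an edge $e$. The \emph{area} of a triple and the \emph{volume} of a quadruple of vertices are defined by the Euclidean formulas in their mutual distances, and are set to zero if the radicand is negative. The constants $D,\eta_2,\eta_3$ below will be fixed in Proposition \ref{prop:penalty}.

\begin{definition}\label{def:skeleton}
The pair $(x,G)$ is a \emph{skeleton} if:
\begin{itemize}
\item[(S1)] every point of $M$ is within distance $3$ of a vertex, and distinct vertices are at least $1/4$ apart;
\item[(S2)] edges have length at most $D+1$, and non-adjacent vertices are at least $D-1$ apart;
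\item[(S3)] triples of diameter less than $5D$ have area at least $\eta_2$.
\end{itemize}
It is \emph{strict} if moreover:
\begin{itemize}
\item[(a)] every point of $M$ is at distance less than $2$ from a vertex;
\item[(b)] distinct vertices are more than $1/2$ apart;
\item[(c)] edges are shorter than $D+1/2$, and non-adjacent vertices are more than $D-1/2$ apart;
\item[(d)] triples of diameter at most $6D$ have area greater than $2\eta_2$;
\item[(e)] quadruples of diameter at most $3D$ have volume greater than $2\eta_3$.
\end{itemize}
\end{definition}

In a skeleton, edges at a vertex form angles at least some $\theta_0=\theta_0(D,\eta_2)\in(0,1)$. In a strict skeleton, disjoint edges are a definite distance apart. An edge is \emph{long} if $\ell_e\ge D/2$; every vertex has one. We call a family $s=(s_e)$ of positive numbers \emph{accurate} if $\max_e|s_e-\ell_e|$ is below a small constant depending only on $N$.

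\begin{proposition}\label{prop:penalty}
There are positive constants $D,\eta_2,\eta_3,t_-,t_+,c_*,C_*$, depending only on $N$, and a function $\cF(G,s)$ of an abstract graph and of numbers on its edges, with the following properties. For small $L$, skeletons exist. For every skeleton $(x,G)$ and every accurate $s$:
\begin{itemize}
\item[(i)] $\cF$ is a sum of terms, each involving only the part of $(G,s)$ within distance $C_*$ of some vertex;
\item[(ii)] the difference quotients of $\cF$ in each variable $s_e$ lie in $[t_-,t_+]$, and if $e$ is long then $\cF$ is smooth in $s_e$, with second derivative at most $C_*$ in absolute value;
\item[(iii)] if $(x,G)$ is not strict, then by adding, deleting or moving one vertex together with its edges, or by adding or deleting one edge, one obtains a skeleton $(x',G')$ with
\[
\cF(G',s')\le\cF(G,s)-c_*
\]
for every accurate $s'$ that agrees with $s$ on the unchanged edges.
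\end{itemize}
\end{proposition}

Note that $\cF$ does not depend on the positions $x$.

\subsection*{Chains and the reduced energy}
Define the radii and pressures
\[
R_1=(C_0\vv^1)^{1/N},\qquad R_i=(C_0\vv^i/2b)^{1/N}\ \ (i\ge2),\qquad p^0_i=n\omega_{0i}/R_i .
\]
Fix the integer $b$ so large that $100R_i\le\theta_0R_1$ for $i\ge2$ and $b\theta_0R_2\ge100R_1$. Then fix $C_0$ so that $\theta_0R_i\ge100$ for all $i$. A \emph{block} is the word of colors
\[
2^b\,3^b\cdots m^b\ 1\ m^b\cdots3^b\,2^b ,
\]
where exponents denote repetition. Let $\beta$ be the sum of the diameters $2R_i$ over its letters.

Let $Z$ be a positive integer. A \emph{type} is a graph $G$ with integers $k_e\ge1$ and $j_e\in\{0,1\}$ on its edges, such that
\begin{equation}\label{eq:counts}
\sum_ek_e=Z,\qquad \sum_ej_e=\#\{\text{vertices}\}.
\end{equation}
Each vertex carries a \emph{cell} of color $1$. Each edge carries a \emph{chain} of cells spelled by $k_e$ blocks, with one letter $1$ erased if $j_e=1$; the choice of this letter is part of the type. Consecutive cells, including the two vertex cells at the ends, are joined by \emph{necks}. We write $c$ for cells and $f$ for necks, and $\gamma_f$ for the stiffness \eqref{eq:gamma}. There are exactly $Z$ cells of color $1$ and $2bZ$ cells of each other color. Euclidean balls of radii $R_i$ would thus have the total volumes
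\[
V=|B^N|\,C_0Z\,\vv .
\]
The \emph{rest length} of an edge depends only on the type:
\[
s_e=\big(k_e\beta+2R_1(1-j_e)\big)/\Lambda .
\]

A small parameter $\delta$ will measure the gaps between consecutive cells. The corresponding force is
\[
\tau=\delta^{n-1}\quad(n\ge3),\qquad \tau=\delta/|\log\delta|\quad(n=2).
\]
We assume that $\Lambda\delta$ is comparable to a large constant $B$. The parameters are chosen in the order $B$, $\delta$, $L$. The symbol $o(1)$ denotes a quantity tending to zero as $\delta\to0$ with $B$ fixed, uniformly in everything else, provided that $L\le L(\delta,M,g)$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $N,\omega,\vv$ unless otherwise stated.

A \emph{configuration} $\xi$ consists of a type, a center $X_c\in M$ for each cell, an offset $z_f$ for each neck, and pressures $p\in\R^m$. If $f$ joins $c$ and $c'$, then $z_f$ is a vector normal to the geodesic $X_cX_{c'}$ at its midpoint. In the cell metric, the \emph{gap} of $f$ and the \emph{slack} of an edge $e$ are
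\[
d_f=\operatorname{dist}(X_c,X_{c'})-R_c-R_{c'},\qquad \varsigma_e=\sum_{f\subset e}d_f-\Lambda(\ell_e-s_e)\ge0 .
\]
The slack is the excess length of the polygon of centers over the geodesic edge. Each side of the polygon makes an angle $O(\sqrt{\varsigma_e})+o(1)$ with the edge. Fix $\varsigma_0>0$ so that this angle is less than $\theta_0/4$ when $\varsigma_e\le\varsigma_0$.

Let $\kappa\beta$ be the sum of $\gamma_f^{-1/(n-1)}$ over the necks of one period of the repeated block. The \emph{tensions} of necks and edges are defined by
\begin{equation}\label{eq:tensions}
d_f=\delta\,(t_f/\gamma_f)^{\frac1{n-1}},\qquad \ell_e-s_e=\kappa\delta s_e\,t_e^{\frac1{n-1}} .
\end{equation}

\begin{definition}\label{def:admissible}
A configuration is \emph{admissible} if the centers of the vertex cells form a skeleton with $G$, and
\[
t_e\in[\tfrac12t_-,2t_+],\quad t_f\in[\tfrac14t_-,4t_+],\quad \varsigma_e\le\varsigma_0,\quad |z_f|^2\le\delta,\quad |p-p^0|^2\le\tau\delta .
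\]
\end{definition}

For a Euclidean ball of color $i$ and radius $n\omega_{0i}/p_i$, let $E_i(p_i)=N^{-1}\omega_{0i}|\Sph^n|(n\omega_{0i}/p_i)^n$. This is its weighted perimeter minus $p_i$ times its volume. Let $E(p)$ be the sum of these numbers over all cells. It does not depend on the type. With $\varkappa_f=(2R_c)^{-1}+(2R_{c'})^{-1}$, put
\begin{equation}\label{eq:W0}
\cW_0(\xi)=\frac{\tau\delta}n\sum_f\gamma_f\Big(\frac{d_f+\varkappa_f|z_f|^2}{\delta}\Big)^n .
\end{equation}
The \emph{star} of a cell consists of the colors and centers of the cell and of its neighbors, and of the offsets of its necks.

\begin{proposition}\label{prop:reduced}
For small $\delta$ and $L$, there is a function $\cW=E(p)+\cW_0+\cR$ of admissible configurations, which for each type is smooth near each of them, with the following properties.
\begin{itemize}
\item[(i)] $|\cR|\le o(\tau\delta)\,Z$.
\item[(ii)] Let $\xi$ and $\xi'$ have the same pressures. Suppose that, after removing at most $J\ge1$ cells from each, the remaining cells correspond by a bijection that preserves adjacency and stars. Then $|\cR(\xi)-\cR(\xi')|\le o(\tau\delta)J$. On one chain, the corresponding stars may instead be congruent in normal coordinates, up to errors tending to zero with $L$.
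\item[(iii)] Let $\xi$ be a critical point of $\cW+p\cdot V$ in the variables $(X,z,p)$. Suppose that its skeleton is strict, that $\varsigma_e=o(1)$ for all $e$, and that $|z_f|^2=o(\delta)$ for all $f$. Then there is a smooth connected stationary cluster with volumes $V$ in the cell metric. It consists of small perturbations of the cells, joined by small perturbations of rescaled model necks.
\end{itemize}
\end{proposition}

Only the values of $\cW$ are estimated. This is enough for a minimization.

\section{Reduced Energy}\label{sec:reduced}

In this section we prove Proposition \ref{prop:reduced}, working in the cell metric. For fixed $\delta$, all the objects below have uniformly bounded geometry. As $L\to0$, the metric tends smoothly to the Euclidean one on balls of fixed radius. We therefore define the objects in the true metric but compute in the Euclidean one. Near each cell, the resulting errors in the energy and its variations tend to zero with $L$, and they are absorbed by the choice of $L$.

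\subsection*{Approximate clusters}
Let $\xi$ be admissible. A cell $c$ of color $i$ is represented by the geodesic sphere with center $X_c$ and radius $n\omega_{0i}/p_i=R_i+o(\delta)$. At a neck $f$ use normal coordinates $(y,t)$ at the midpoint of the two centers, with the vertical axis through them. Over $|y|\le5$ the two spheres are graphs $t=\sigma_\pm(y)$. These \emph{caps} are disjoint on each cell, by the choice of $C_0$.

Put $z=z_f$ and $r=|y-z|$. Define the small number $\rho=\rho_f$ by
\begin{equation}\label{eq:rho}
\rho K(1/\rho)=\sigma_+(z)-\sigma_-(z)=d_f+\varkappa_f|z|^2+o(\delta).
\end{equation}
Then $\rho^{n-1}\asymp\tau$. Take smooth cutoffs with $\chi_1=0$ on $[0,4]$, $\chi_1=1$ on $[5,\infty)$, $\chi_2=1$ on $[0,1]$ and $\chi_2=0$ on $[2,\infty)$. For $r\ge2\rho$, replace the caps by the graphs of
\begin{equation}\label{eq:sheets}
\tilde\sigma_\pm=\sigma_\pm(z)+\chi_1(r/\rho)\big(\sigma_\pm-\sigma_\pm(z)\big)\pm\chi_2(r)\,\rho\big(T_\pm(r/\rho)-T_\pm(1/\rho)\big).
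\end{equation}
By \eqref{eq:rho}, for $r\le4\rho$ both graphs lie on one translate of $\rho\cN$, and we complete them with its core. This gives a cluster $\Gamma$. Different chains may cross at this stage, so we regard $\Gamma$ as immersed and count volumes with multiplicity. We study the functional
\[
\cE=\mathcal P^\omega-p\cdot\mathcal V .
\]

\begin{lemma}\label{lem:approx}
The energy $\cE(\Gamma)-E(p)-\cW_0$ is a sum over the cells of terms $o(\tau\delta)$, each depending only on $p$ and on the star of the cell. The junction angles of $\Gamma$ are balanced. The error $\mathfrak e=\omega_{ij}H_{ij}-(p_i-p_j)$ is supported in the regions $r\le2$, where
\begin{equation}\label{eq:error}
\bar r|\mathfrak e|+\bar r^2|\nabla\mathfrak e|\lesssim(\sqrt\delta+\bar r)(\rho/\bar r)^{n-1},\qquad \bar r=\max(r,\rho).
\end{equation}
\end{lemma}

\begin{proof}
At scale $r$, the slope of $\sigma_\pm$ and its scale invariant derivatives are $O(\sqrt\delta+r)$. Those of the catenoidal term are $O((\rho/r)^{n-1})$. For $5\rho\le r\le1$ each term solves its own equation, so the error is bounded by the product of these quantities. The same bound is immediate in the cutoff regions. For $r\le4\rho$ the error is a bounded pressure difference. This proves \eqref{eq:error}.

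Now compare the energy of a neck with that of the two caps. Put $w=\tilde\sigma_\pm-\sigma_\pm=O(\delta)$. The caps are stationary, so on $r\ge2\rho$ the terms linear in $w$ integrate to a boundary term $O(\delta^{3/2}\rho^{n-1})$. The volume over the core is $O(\delta\rho^n)$, and so is the excess area of the caps over flat discs there. The rest of the area integrand is
\[
\sqrt{1+T_\pm'(r/\rho)^2}-1+O\big((\sqrt\delta+r)(\rho/r)^{2n-2}\big)\qquad\text{for }2\rho\le r\le1,
\]
and $O(\rho^{2n-2})$ for $1\le r\le2$. Since $\tau=o(\delta)$, all these errors integrate to $o(\tau\delta)$. By \eqref{eq:neckarea}, the neck therefore adds the energy $\frac1nF\rho^{n}K(1/\rho)+o(\tau\delta)$. By \eqref{eq:rho} and \eqref{eq:gamma}, this is the corresponding term of \eqref{eq:W0}, up to $o(\tau\delta)$.
\end{proof}

\subsection*{Linear estimate}
A normal variation $\varphi$ on $\Gamma$ determines a nearby cluster as follows. Over $|y|\le3$ in each neck chart we use the rescaled displacement \eqref{eq:displacement}. Outside the core it is vertical, with height $h$. Outside the caps $|y|\le4$ we move along radial geodesics by $\varphi$. In between we interpolate in a fixed rotationally symmetric way. Let $\cE(\varphi)$ be the energy of the result.

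Call the complement of the regions $|y|<2$ the \emph{outer part} of $\Gamma$, and set
\[
\norm\varphi^2=\int_{\rm outer}\big(|\nabla\varphi|^2+\varphi^2\big)+\sum_f\Big(\int_{r>2\rho,\,|y|<3}|\nabla h|^2+\int_{\rm core}\big(|\nabla\varphi^\flat|^2+\rho^{-2}|\varphi^\flat|^2\big)\Big).
\]
Let $|\varphi|_*$ be the largest of the following quantities: the $C^{1,1/2}$ norm of $\varphi$ on the outer part; the $C^{0,1/2}$ norms of $\nabla h$ on dyadic annuli rescaled to unit size; and the $C^{1,1/2}$ norms of $\varphi^\flat/\rho$ on the regions $r\le4\rho$, likewise rescaled.

On a cell $c$, let $\chi_c$ be the product over its necks of fixed rotationally symmetric cutoffs, vanishing on the cap $|y|\le4$ and equal to $1$ off the cap $|y|\le5$. Let $\cX$ be the space of variations of finite norm such that, for all $c$ and $f$,
\begin{equation}\label{eq:constraints}
\mathfrak m_c(\varphi)=\int_{\Sph^n}\chi_c\,\varphi\,\theta\,\de\theta=0,\qquad \mathfrak m_f(\varphi)=\int\chi_0(r/\rho)\,h_+\,(y-z)\,\de y=0 .
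\end{equation}

Let $U_c$ consist of the sphere of $c$ and of its necks, including both sheets, over $|y|\le3$. Let $U_c^+$ be the union of these sets over $c$ and its neighbors. We write $\norm\varphi_{U}$ for the norm restricted to $U$. For a functional $l$, we write $\norm l_U$ for its norm on the elements of $\cX$ supported in $U$. For a set $\cK$ of cells, let $\chi_\cK$ be a cutoff equal to $1$ on $\bigcup_{c\in\cK}U_c$, which drops to zero across the collars $3\le|y|\le4$ of the neighboring cells. Multiplication by $\chi_\cK$ preserves $\cX$ and is bounded in all the above norms.

\begin{lemma}\label{lem:linear}
There is $\eta_0>0$ such that the following holds for small $\delta$. Let $Q$ be an average of Hessians $\de^2\cE(\psi)$ with $|\psi|_*<\eta_0$. Let $\varphi\in\cX$ and $l=Q(\varphi,\cdot)|_\cX$. Then
\[
\norm\varphi\lesssim\norm l,\qquad \max_c\norm\varphi_{U_c}\lesssim\max_c\norm l_{U_c^+}.
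\]
\end{lemma}

\begin{proof}
First let $Q=\de^2\cE(0)$. We claim that for each $\eta>0$ there is $C_\eta$ such that, for small $\delta$,
\begin{equation}\label{eq:local}
\norm\varphi_{U_c}\le C_\eta\norm l_{U_c^+}+\eta\norm\varphi_{U_c^+}.
\end{equation}
If not, there is a sequence with $\delta\to0$, $\norm\varphi_{U_c^+}=1$, $\norm\varphi_{U_c}\ge\eta$ and $\norm l_{U_c^+}\to0$.

On the sphere of $c$, and on that of each neighbor, a subsequence converges weakly away from the necks to an $H^1$ function. Points have zero capacity. Hence the limit satisfies $\mathfrak m_c=0$ and $(\Delta+n/R^2)\varphi=\chi_c\,\lambda\cdot\theta$ on the whole sphere of radius $R$, for some $\lambda\in\R^N$. The matrix $\int\chi_c\,\theta\otimes\theta$ is positive definite. Testing with linear functions gives $\lambda=0$. So the limit is linear, and it vanishes by the constraint.

At each neck of $c$, rescale lengths by $\rho^{-1}$ and multiply $\varphi$ by $\rho^{n/2-1}$, which preserves the norm. A subsequence converges locally weakly, modulo vertical translations if $n=2$. The limit belongs to $\cX_\cN$; for $n\ge3$ this follows from Hardy's inequality $\int h^2/r^2\lesssim1$. The limit vanishes by Lemma \ref{lem:neck}.

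By Rellich's theorem, the terms of order zero in the norm tend to zero on the support of $\chi=\chi_{\{c\}}$. The form $Q$ is coercive up to such terms. Testing with $\chi^2\varphi$ gives $\norm\varphi_{U_c}\to0$, a contradiction. This proves \eqref{eq:local}.

Vertical translation of a core changes $\cE$ only by a linear term. Outside the core, the Hessian over $|y|\le3$ involves only $\nabla h$. Therefore a general $Q$ differs from $\de^2\cE(0)$ by $O(\eta_0)$ in the local norms. Each cell has boundedly many neighbors. Choose $\eta$ and then $\eta_0$ small, take the sum of squares or the maximum in \eqref{eq:local}, and absorb the last term.
\end{proof}

\subsection*{Nonlinear problem}

\begin{lemma}\label{lem:nonlinear}
After decreasing $\eta_0$, there is a unique $\varphi_\xi\in\cX$ with $|\varphi_\xi|_*<\eta_0$ and $\de\cE(\varphi_\xi)|_\cX=0$. It is smooth up to the junctions and depends smoothly on $\xi$. Moreover $|\varphi_\xi|_*=o(1)$, and
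\begin{equation}\label{eq:eps}
\max_c\norm{\varphi_\xi}_{U_c}+\max_c\norm{\de\cE(0)}_{U_c^+}\le\varepsilon,
\end{equation}
where $\varepsilon=o(\rho^{n/2})$ if $n\ge3$ and $\varepsilon=O(\rho)$ if $n=2$. In both cases $\varepsilon^2=o(\tau\delta)$.
\end{lemma}

\begin{proof}
All the $\rho_f$ are comparable, and we write $\rho$ for any of them. Consider a variation of local norm one. The mean of its absolute value at scale $\bar r$ is $O(\bar r^{1-n/2})$ if $n\ge3$, and $O(\sqrt{\log(4/\bar r)})$ if $n=2$. Summing \eqref{eq:error} over dyadic scales gives the bound on $\de\cE(0)$.

We use the continuity method for
\[
\de\cE(\varphi)=(1-a)\,\de\cE(0)\ \text{ on }\cX,\qquad a\in[0,1],\quad|\varphi|_*<\eta_0 .
\]
This says that $Q_\varphi(\varphi,\cdot)=-a\,\de\cE(0)$, where $Q_\varphi$ is the average of the Hessians from $0$ to $\varphi$. Lemma \ref{lem:linear} gives uniqueness and \eqref{eq:eps}.

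The forms $Q_\varphi$ and $\de^2\cE(\varphi)$ define elliptic systems in divergence form with H\"older coefficients at each scale, up to smooth terms of finite rank coming from $\zeta$ and \eqref{eq:constraints}. At a junction, the principal part is an $O(\eta_0)$ perturbation of $\sum\omega_a|\nabla\varphi_a|^2$. A linear change of the three unknowns turns the boundary conditions into one Dirichlet and two Neumann conditions. Thus Schauder theory applies. Together with Lemma \ref{lem:linear}, it shows that the linearization is invertible in H\"older spaces. It also shows that the part of $|\varphi|_*$ at scale $\bar r$ is at most
\begin{equation}\label{eq:schauder}
C\varepsilon\,\bar r^{-n/2}+C(\sqrt\delta+\bar r)(\rho/\bar r)^{n-1},
\end{equation}
with $\bar r=1$ on the outer part. If $n\ge3$, this is $o(1)$.

If $n=2$, then \eqref{eq:schauder} is small for $r/\rho$ large. For bounded $r/\rho$ we argue by compactness. Along any sequence with $\delta\to0$, the rescaled functions $\varphi/\rho$ subconverge in $C^1_{\rm loc}$, modulo vertical translations, to an element of $\cX_\cN$ with $\mathfrak m=0$. By \eqref{eq:error}, the limit is annihilated on $\{\mathfrak m=0\}$ by a form within $O(\eta_0)$ of $Q_\cN$. For small $\eta_0$, it vanishes by Lemma \ref{lem:neck}.

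Hence $|\varphi|_*=o(1)$ in all cases, and the solution continues up to $a=1$. Smoothness follows from elliptic regularity, and smooth dependence from the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduced}]
Define $\cW(\xi)=\cE(\varphi_\xi)$. Let $\tilde\varphi\in\cX$ with $|\tilde\varphi|_*<\eta_0$. Taylor's formula and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:residual}
|\cE(\tilde\varphi)-\cW(\xi)|\lesssim\norm{\tilde\varphi-\varphi_\xi}^2\lesssim\norm{\de\cE(\tilde\varphi)|_\cX}^2 .
\end{equation}
Taking $\tilde\varphi=0$ and using Lemma \ref{lem:approx} proves (i).

For (ii), let $\cK$ be the set of cells removed from $\xi$, and put $\tilde\varphi=(1-\chi_\cK)\varphi_\xi$. This variation lives on the part common to the two approximate clusters. It belongs to the space $\cX$ of each, and $\cE(\tilde\varphi)-\cE(0)$ is the same for both. For either configuration, split a test function by means of the cutoff of the removed cells and their neighbors. The far part contributes nothing to $\de\cE(\tilde\varphi)$, because $\tilde\varphi=\varphi_\xi$ on its support. By \eqref{eq:eps}, the near part gives $\norm{\de\cE(\tilde\varphi)|_\cX}^2\lesssim\varepsilon^2J$. Now (ii) follows from \eqref{eq:residual} and Lemma \ref{lem:approx}. If the stars along one chain are only approximately congruent, we transplant $\tilde\varphi$ and correct the constraints \eqref{eq:constraints}. This affects $O(\Lambda)$ cells, so the additional error tends to zero with $L$.

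For (iii), let $\Omega$ be the immersed cluster defined by $\varphi_\xi$. We first show that it is stationary. The constraints \eqref{eq:constraints} are geometric functions of $\Omega$ and $\xi$. Indeed, $\mathfrak m_c$ is a moment of the radial function of $\Omega$ about $X_c$, minus the radius. Since $\Gamma$ is rotationally symmetric for $r\le4\rho$, we may replace $h_+$ in $\mathfrak m_f$ by the height $H$ of the upper sheet of $\Omega$. The first variation of $\cE$ at $\Omega$ equals that of $\sum\lambda_c\cdot\mathfrak m_c+\sum\lambda_f\cdot\mathfrak m_f$, for some multipliers. Differentiating the constraints along the family of solutions gives
\begin{equation}\label{eq:envelope}
\de(\cW+p\cdot V)=(V-\mathcal V(\Omega))\cdot\de p-\sum_c\lambda_c\cdot\partial_\xi\mathfrak m_c-\sum_f\lambda_f\cdot\partial_\xi\mathfrak m_f ,
\end{equation}
where $\partial_\xi$ is taken with $\Omega$ fixed.

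Only $\mathfrak m_f$ depends on $z_f$. On its support, $H$ equals $\rho T_+(r/\rho)$ up to a constant and a function with gradient $o(1)$. Since also $|\partial_z\rho|\lesssim1$, we get $\partial_{z_f}\mathfrak m_f=\rho^{n+1}(c\,\mathrm{Id}+o(1))$ with $c>0$. So every $\lambda_f$ vanishes. Next, $\partial_{X_c}\mathfrak m_c=-\int\chi_c\,\theta\otimes\theta+o(1)$. The derivatives of $\mathfrak m_c$ in the neighboring centers are $o(1)$, and the others vanish. By diagonal dominance every $\lambda_c$ vanishes. Thus $\Omega$ is stationary, and \eqref{eq:envelope} gives $\mathcal V(\Omega)=V$.

It remains to prove embeddedness. Consider first a neck. For bounded $r/\rho$, it is a small $C^1$ perturbation of the embedded model. The function $\sigma_+-\sigma_-$ is convex with minimum at $0$, so it falls below its value at $z$ by at most $C|z|\min(r,|z|)$. Since $|z|^2=o(\delta)$, this is $o(\rho K(r/\rho))$. Hence the sheets \eqref{eq:sheets} are at least $(1-o(1))\rho K(r/\rho)$ apart for $2\rho\le r\le1$. On a dyadic annulus, the oscillation of $h$ is at most
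\[
Cr^{1-n/2}\norm{\nabla h}_{L^2(\text{enlarged annulus})}+Cr(\sqrt\delta+r)(\rho/r)^{n-1}.
\]
Sum these bounds outward from the core. We obtain $|h_+-h_-|=o(\rho)$ if $n\ge3$, and $|h_+-h_-|\lesssim\rho\sqrt{\log(r/\rho)}$ if $n=2$. So the sheets remain disjoint. For $r\ge1$ they are a definite distance apart.

Finally, since $\varsigma_e=o(1)$, a center at distance $R$ from an end of its chain lies within $o(R)$ of the geodesic edge. Non-consecutive cells of one chain are therefore a definite distance apart. Chains over disjoint edges are at least $c\Lambda$ apart, because the skeleton is strict. Two chains at a vertex leave it at an angle at least $\theta_0/2$. Their small cells are separated because $100R_i\le\theta_0R_1$. Their large cells lie at distance at least $2bR_2$ from the vertex, and are separated from the other chain because $b\theta_0R_2\ge100R_1$. Thus $\Omega$ is embedded. It is connected because $G$ is.
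\end{proof}

\section{Penalty}\label{sec:penalty}

In this section we prove Proposition \ref{prop:penalty}. Distances are measured in $L^{-2}g$, and constants depend only on $N$. Each estimate involves boundedly many vertices in a ball of bounded radius. So we argue with Euclidean configurations and with $s=\ell$. The errors are absorbed at the end, by taking $L$ and $\max|s_e-\ell_e|$ small.

\subsection*{The volume term}
Choose $A$ such that the function $u$ of Lemma \ref{lem:gauss} is at most $A$ for every $1/5$-separated set. Note that $u\ge u_0=e^{-8}$ within distance $4$ of any of the points. Let
\[
\Phi(u)=1-(1-u/A)^q .
\]
This polynomial is increasing and concave on $[0,A]$, so $\Phi-u\Phi'\ge0$ there. As $q\to\infty$, it tends to $1$ in $C^1([u_0,A])$.

Define $F_D(G,s)$ by \eqref{eq:FPhi}, with two changes. Multiply each exponential factor by a smooth cutoff of its length, equal to $1$ on $[0,D-3]$ and to $0$ on $[D-2,\infty)$. Let the factor be zero for distinct non-adjacent vertices. By (S2), the second change agrees with the first on skeletons. The terms that contain a given vertex, and their first derivatives, are changed in total by at most $C_qe^{-c_qD^2}$.

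Apply Lemma \ref{lem:gauss} to the vertices in a ball of radius $3D$. With $\epsilon_D=C_qe^{-c_qD^2}$, we obtain on every skeleton
\begin{equation}\label{eq:slopes}
\partial_{s_e}F_D\ge-\epsilon_D\ \text{ for all }e,\qquad \partial_{s_e}F_D\ge c_0-\epsilon_D\ \text{ if }\ell_e\le2 .
\end{equation}
Here $c_0>0$ does not depend on $q$ or $D$, once they are large. If two skeletons differ by one vertex and its edges, the first identity of the lemma shows that their values of $F_D$ differ by at most
\begin{equation}\label{eq:null}
C\max_{[u_0,A]}\Phi'+\epsilon_D .
\end{equation}

Fix a smooth nonincreasing function $\psi$ with $\psi\ge2$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. Fix $\lambda_1>0$ with $\lambda_1|\psi'|\le c_0$. Put $\lambda_0=D^{-N-2}$ and
\[
\cF_0(G,s)=F_D(G,s)+\sum_e\big(\lambda_0(s_e-D)+\lambda_1\psi(s_e)\big)-\lambda_1\,\#\{\text{vertices}\}.
\]
A vertex has $O(D^N)$ edges, so their $\lambda_0$-terms total $O(1/D)$. Choose $q$ and then $D$ so large that this total and \eqref{eq:null} are both below $\lambda_1/10$, and that $\epsilon_D\le\lambda_0/4$. By \eqref{eq:slopes}, all the derivatives $\partial_{s_e}\cF_0$ lie between $\lambda_0/2$ and a constant.

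\subsection*{The general position term}
Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\lambda>0$ be small. To each triple and each quadruple of vertices assign, respectively, the cost
\begin{equation}\label{eq:costs}
\lambda\eta_2\,\chi\Big(\frac{\rm area}{\eta_2}\Big)\prod\chi\Big(\frac{\ell}{3D}\Big),\qquad
\lambda\eta_3\,\chi\Big(\frac{\rm volume}{\eta_3}\Big)\prod\chi\Big(\frac{2\ell}{3D}\Big),
\end{equation}
where the products run over the mutual distances $\ell$. Share each cost equally among the vertices involved, and let $\pi_i(x)$ be the total share of the vertex $i$. It involves only vertices within distance $9D$. It is bounded by $C\lambda$ and is $C\lambda$-Lipschitz in their positions, uniformly in $\eta_2,\eta_3\le1$.

We must express $\pi_i$ through the lengths of edges. We use the following rigidity fact. There is $D_0=D_0(N)$ such that, if $y$ is another Euclidean placement of the vertices within $11D$ of $i$, then on those within $9D$ of $i$,
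\begin{equation}\label{eq:rigid}
\max_j|Iy_j-x_j|\le C\max_{\ell_e(x)\le D_0}|\ell_e(y)-\ell_e(x)|\qquad\text{for some isometry }I,
\end{equation}
provided the right side is small. Indeed, by (S1), each ball of a certain fixed radius contains $N+1$ vertices spanning a simplex of inradius at least $1$. A nearby point is a Lipschitz function of its distances to them. Propagating this along chains of overlapping balls proves \eqref{eq:rigid}. We may assume that $D\ge10(D_0+2)$.

Let $w$ be a Lipschitz cutoff, equal to $1$ on $[0,D_0+1]$ and to $0$ on $[D_0+2,\infty)$. Let $G_i$ be the subgraph induced on the vertices within $20$ steps of $i$. It has bounded size and contains all vertices within distance $11D$. Define
\[
\Psi_i(G,s)=\inf_{y\colon G_i\to\R^N}\Big\{\pi_i(y)+C_1\lambda\sum_{e\subset G_i}w(s_e)\min\big(1,|\ell_e(y)-s_e|\big)\Big\}.
\]
If $C_1$ is large, independently of $\lambda,\eta_2,\eta_3$, then $\Psi_i(G,\ell(x))=\pi_i(x)$. For the upper bound take $y=x$. For the lower bound, use \eqref{eq:rigid} when the lengths of $y$ are close to those of $x$; the costs of any additional tuples are nonnegative. Otherwise the second term already exceeds $\pi_i(x)$. Set
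\[
\cF=\cF_0+\sum_i\Psi_i .
\]

\begin{proof}[Proof of Proposition \ref{prop:penalty}]
Item (i) is clear. The sum $\sum_i\Psi_i$ is $C\lambda$-Lipschitz in each $s_e$, and does not depend on $s_e$ if $e$ is long. This gives (ii), with $t_-=\lambda_0/4$, when $\lambda$ is small. We also take $\lambda$ so small that the costs \eqref{eq:costs} involving any one vertex total less than $\lambda_1/10$. We then choose $\eta_2$, and finally $\eta_3$, as small as required below.

To prove (iii), consider the first of the conditions (a)--(e) in Definition \ref{def:skeleton} that fails.

(a) Some point is at distance at least $2$ from all vertices. Insert a vertex within distance $1/2$ of it, and join it to all vertices within distance $D$. Condition (S3) forbids only boundedly many tubes of radius $O(\eta_2)$ about lines, so it can be preserved. No $\psi$-term appears, and $\cF$ drops by at least $7\lambda_1/10$. Repeating such insertions, starting from the empty set, also shows that skeletons exist.

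(b) Two vertices are within distance $1/2$. Delete one of them. Since (a) holds, (S1) is preserved. The $\psi$-terms drop by at least $2\lambda_1$, so $\cF$ drops by at least $7\lambda_1/10$.

(c) Delete the edge that is too long, or add the missing edge. This changes neither $F_D$ nor the costs \eqref{eq:costs}, and $\cF$ drops by at least $\lambda_0/2$.

(d) Let $x_i$ belong to an offending triple, whose cost is $\lambda\eta_2$. The positions of $x_i$ for which some triple of diameter at most $10D$ containing it has area below $4\eta_2$ lie in boundedly many tubes of radius $O(\eta_2)$. Comparing volumes, we find $y$ with $|y|\le C\eta_2$ such that \emph{both} $x_i+y$ and $x_i-y$ avoid these tubes. Either move gives a skeleton with the same graph, and removes all the triple costs at $i$. The function $\cF_0$ has bounded second derivatives in $x_i$, so one of the two moves increases it by at most $C\eta_2^2$. The total change is at most $-\lambda\eta_2+C\eta_2^2+C\eta_3<0$.

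(e) Let $x_i$ belong to an offending quadruple, whose cost is $\lambda\eta_3$. Since (d) holds, the positions of $x_i$ for which some quadruple of diameter at most $5D$ containing it has volume below $4\eta_3$ lie within $O(\eta_3/\eta_2)$ of boundedly many two-dimensional planes. As $N\ge3$, there is $y$ with $|y|\le C\eta_3/\eta_2$ such that $x_i\pm y$ both avoid this set. The triple costs have second derivatives $O(1/\eta_2)$. So one of the two moves changes $\cF$ by at most $-\lambda\eta_3+C\eta_3^2/\eta_2^3$. For small $\eta_3$ this is negative, and (S3) is preserved.

Let $c_*$ be half of the smallest of these gains.
\end{proof}

\section{Proof of the Main Result}\label{sec:final}

We now combine the two propositions. We fix a small number $\mu>0$, then $B$ large in terms of $\mu$, and we put
\[
\delta=B\big(\alpha/\vol_g(M)\big)^{1/n}.
\]
The smallness required of $\delta$ depends only on $N,\omega,\vv$, and it defines $\alpha^*$. Finally $L$ is small. The numbers of vertices, of edges and of long edges of any skeleton are all comparable to
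\[
S=\vol_g(M)\,L^{-N}.
\]

\subsection*{Choice of the number of cells}
A \emph{state} $(x,G,s)$ is a skeleton together with real numbers $s_e$ whose tensions \eqref{eq:tensions} lie in $[t_-/2,2t_+]$. Its \emph{model energy} is
\[
\cG(x,G,s)=\cF(G,s)+\frac1n\sum_et_e(\ell_e-s_e).
\]
Each term of the sum is $O(\delta)$. Its derivative in $s_e$ is $-t_e+O(\delta)$, and its second derivative is $O(1/\delta)$. Proposition \ref{prop:penalty}(ii) therefore implies the following.
\begin{equation}\label{eq:inward}
\begin{minipage}{0.86\textwidth}
If $t_e\le\frac34t_-$ or $t_e\ge\frac32t_+$, then changing $s_e$ by $c\delta$, so that $t_e$ moves toward $[t_-,t_+]$, lowers $\cG$ by at least $c'\delta$.
\end{minipage}
\end{equation}

Let $(x^0,G^0,s^0)$ minimize $\cG$ over the compact set of states. For a positive integer $Z$, define $\Lambda$ by
\begin{equation}\label{eq:volume}
|B^N|\,C_0Z=\alpha(\Lambda/L)^N .
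\end{equation}
Then volumes $V$ in the cell metric are exactly volumes $\alpha\vv$ in $g$. We take any $Z$ such that
\begin{equation}\label{eq:Z}
\Big|Z\beta/\Lambda-\sum_es_e^0\Big|\le S/\Lambda .
\end{equation}
The quantity $Z\beta/\Lambda$ increases with $Z$ in steps comparable to $1/\Lambda$, and $\sum s^0_e\asymp S$. Hence there are at least $cS$ such integers. For each of them $Z\asymp\Lambda S$ and $\Lambda^n\asymp\vol_g(M)/\alpha$. In particular $\Lambda\delta\asymp B$, as assumed in \S\ref{sec:outline}.

\subsection*{The minimization}
The function $\Theta(p)=E(p)+p\cdot V$ is convex with its minimum at $p^0$, and $\Theta(p)-\Theta(p^0)\ge cZ|p-p^0|^2$ near that point. On admissible configurations define
\[
\cJ=\frac{\cW+p\cdot V-\Theta(p^0)}{\tau\Lambda}+\cF(G,s)=\frac{\Theta(p)-\Theta(p^0)+\cW_0+\cR}{\tau\Lambda}+\cF(G,s).
\]
Let $\cW_{0,e}$ be the part of $\cW_0$ coming from the edge $e$. We have $\sum_{f\subset e}\gamma_f^{-1/(n-1)}=\kappa\Lambda s_e+O(1)$ and $\sum_{f\subset e}d_f=\Lambda(\ell_e-s_e)+\varsigma_e$. H\"older's inequality then gives
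\begin{equation}\label{eq:chain}
\frac{\cW_{0,e}}{\tau\Lambda}\ge\frac1n\,t_e(\ell_e-s_e)+\frac{c\,\varsigma_e}\Lambda-o(\delta).
\end{equation}
Call a chain \emph{straight} if its centers lie on the geodesic edge, its offsets vanish, and its necks all have the same tension. That tension is $t_e+o(1)$. So a straight chain is admissible, and for it equality holds in \eqref{eq:chain} up to $o(\delta)$. By Proposition \ref{prop:reduced}(ii), replacing chains changes $\cR/(\tau\Lambda)$ by $o(\delta)$ per chain.

By \eqref{eq:Z}, there is a type on $G^0$ with $|s_e-s_e^0|\le C/\Lambda\le C\delta/B$ for all $e$. By \eqref{eq:inward}, its tensions are admissible when $B$ is large. Taking straight chains and $p=p^0$, we obtain an admissible configuration with $\cJ\le\min\cG+C\delta S/B$.

There are finitely many admissible types, and the constraints are closed. Hence $\cJ$ has a minimizer $\xi$. Let $(x,G,s)$ be its state. By \eqref{eq:chain} and Proposition \ref{prop:reduced}(i),
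\begin{equation}\label{eq:almost}
\cG(x,G,s)\le\min\cG+C\delta S/B .
\end{equation}

The next lemma says that the constraints \eqref{eq:counts} can be almost ignored in local comparisons.

\begin{lemma}\label{lem:compare}
Let the state $(x',G',s')$ differ from $(x,G,s)$ only at one vertex and its edges, or at one edge. Let $\Delta=\sum_e|s'_e-s_e|$, where absent edges count as having length zero. Then
\[
\cG(x',G',s')\ge\cG(x,G,s)-C\mu(\Delta+\delta).
\]
\end{lemma}

\begin{proof}
Call a long edge \emph{relaxed} if $|\partial_{s_e}\cG|\le\mu$. On a long edge that is not relaxed, a change of $s_e$ by $c\mu\delta$ lowers $\cG$ by $c\mu^2\delta$. The tension remains admissible, since near its bounds the direction of descent points inward. By Proposition \ref{prop:penalty}(i), these gains add up over edges that are far apart. If half of the long edges were not relaxed, we could thus lower $\cG$ by $c\mu^2\delta S$. For large $B$ this contradicts \eqref{eq:almost}. So there are at least $cS$ relaxed edges, and $S\to\infty$ as $L\to0$.

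We now build a competitor for $\xi$, with the same pressures. Choose $j_e$ on the new edges, and change it on boundedly many old ones, so that the second equation in \eqref{eq:counts} holds. On each edge affected so far, choose $k_e$ so that the rest length is within $C/\Lambda$ of $s'_e$ and the tension is admissible. This is possible because the admissible rest lengths form an interval of size $c\delta\gg1/\Lambda$. Put straight chains on these edges. The rounding costs at most $C\delta/B$ in $\cG$.

The sum $\sum k_e$ now differs from $Z$ by at most $C(\Lambda\Delta+1)$, a bound independent of $L$. Restore it by changing $k_e$ by one unit on that many relaxed edges, far from each other and from the previous changes, and straighten their chains. These edges stay admissible, because their tensions are within $\mu+o(1)$ of $[t_-,t_+]$. Each of them contributes at most
\[
C(\mu+1/B)/\Lambda+o(\delta)\le C\mu/\Lambda
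\]
to the change in $\cJ$. Here we take $B\ge1/\mu$ and use $o(\delta)=o(1)/\Lambda$. By \eqref{eq:chain}, Proposition \ref{prop:reduced}(ii) and the minimality of $\xi$,
\[
0\le\cG(x',G',s')-\cG(x,G,s)+C\delta/B+o(\delta)+C\mu(\Delta+1/\Lambda).
\]
This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:interior}
The skeleton of $\xi$ is strict, and all the inequalities in Definition \ref{def:admissible} are strict. Moreover $\varsigma_e=o(1)$ and $|z_f|^2=o(\delta)$ for all $e$ and $f$.
\end{proposition}

\begin{proof}
We treat the constraints in turn.

\emph{Pressures.} Replace $p$ by $p^0$. By Proposition \ref{prop:reduced}(i), minimality gives $Z|p-p^0|^2\le o(\tau\delta)Z$.

\emph{Offsets.} Replacing one offset $z_f$ by zero lowers $\cW_0$ by at least $c\tau|z_f|^2$, and changes only two stars. By Proposition \ref{prop:reduced}(ii), $|z_f|^2=o(\delta)$.

\emph{Slack.} Straighten one chain. By \eqref{eq:chain}, $\varsigma_e\le\Lambda\,o(\delta)=o(1)$.

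\emph{Tensions of edges.} If $t_e$ equals $t_-/2$ or $2t_+$, then \eqref{eq:inward} and Lemma \ref{lem:compare} give $c'\delta\le C\mu\delta$. This is false for small $\mu$.

\emph{Skeleton.} If it is not strict, take $(x',G')$ from Proposition \ref{prop:penalty}(iii), with any admissible tensions on the changed edges. Then $\cG$ drops by at least $c_*-O(\delta)$, while $\Delta\le C$. For small $\mu$ this contradicts Lemma \ref{lem:compare}.

\emph{Tensions of necks.} Since $\varsigma_e=o(1)$, the number $t_e^{1/(n-1)}$ is a weighted mean of the numbers $t_f^{1/(n-1)}$ along the chain, up to $o(1)$. Suppose that $t_f=4t_+$. Then the same chain has a neck $f'$ with $t_{f'}\le3t_+$. In normal coordinates, translate the cells between $f$ and $f'$ toward $f$, parallel to the edge, by $a\delta$, where $a$ is a small constant. Carry the offsets along. Correct the positions by amounts tending to zero with $L$, so that the gaps between the moved cells are unchanged.

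The sides of the polygon make angles $o(1)$ with the edge. So $d_f$ decreases, and $d_{f'}$ increases, by $(a+o(1))\delta$. The new configuration is admissible, and $\cW_0$ changes by
\[
a\tau\delta\,\big(t_{f'}-t_f+O(a)+o(1)\big)\le-c\tau\delta .
\]
All but four stars are unchanged or congruent to the old ones. By Proposition \ref{prop:reduced}(ii), $\cR$ changes by $o(\tau\delta)$. This contradicts minimality. The case $t_f=t_-/4$ is symmetric, using a neck with $t_{f'}\ge t_-/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:interior}, all configurations close to $\xi$ and of the same type are admissible. The penalty $\cF(G,s)$ is constant on them. Hence $\xi$ is a critical point of $\cW+p\cdot V$. By Proposition \ref{prop:reduced}(iii) and \eqref{eq:volume}, it gives a smooth connected stationary cluster with volumes $\alpha\vv$ in $(M,g)$. This holds for every small $L$ and every $Z$ satisfying \eqref{eq:Z}.

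No two cells of color $1$ are adjacent, so the first chamber has exactly $Z$ components. Different values of $Z$ therefore give non-homeomorphic clusters. From now on, constants may depend on $\alpha$ and $M$. The perimeter in $g$ is comparable to $Z(L/\Lambda)^{n}\asymp1/L$, and there are at least $cL^{-N}$ values of $Z$. Taking $L=C/P$ proves (i), and in particular that there are infinitely many clusters.

Every neck at a vertex cell joins the colors $1$ and $2$, and so carries a triple junction. By strictness of the skeleton, every point of $M$ is within distance $3L$ of such a junction. Letting $L\to0$ proves (ii).
\end{proof}

\section*{List of Notations}

\begin{itemize}
\item[] $N=n+1$ is the dimension of $M$, and $m$ is the number of chambers;
\item[] $\cN$ is a model neck, $K(r)$ the distance between its sheets, and $\gamma$ its stiffness;
\item[] $L$ is the scale of the skeleton $(x,G)$, and $L/\Lambda$ is the scale of the cells;
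\item[] $\delta$, $\tau$ and $\rho$ are the sizes of the gaps, of the forces and of the necks;
\item[] $\ell_e$, $s_e$, $t_e$ and $\varsigma_e$ are the length, rest length, tension and slack of an edge;
\item[] $d_f$, $t_f$ and $z_f$ are the gap, tension and offset of a neck;
\item[] $Z$ is the number of blocks, and $V$ is the volume vector in the cell metric;
\item[] $\cW=E+\cW_0+\cR$ is the reduced energy;
\item[] $\cF$ is the penalty, $\cG$ the model energy, and $\cJ$ the function that is minimized.
\end{itemize}

\end{document}
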